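\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title{The exact total degree threshold for all powers\\ of a Hamilton cycle in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent As a directed analogue of the P\'osa--Seymour conjecture, DeBiasio, Han, Lo, Molla, Piga and Treglown conjectured an exact value, equal to $2(k+2)n/(k+3)-O(1)$, for the minimum total degree that forces the $k$th power of a Hamilton cycle in a large $n$-vertex digraph. The case $k=1$ is classical, and Wang, Wei and Yan recently proved the case $k=2$. We prove the conjecture for every $k$. More generally, for $k\ge2$ the same degree condition guarantees a partition of the vertex set into $k$th powers of directed cycles of any prescribed lengths, provided that these exceed a constant depending only on $k$. This also answers a question of Wang, Wei and Yan.
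\end{abstract}

\section{Introduction}

Dirac \cite{Dirac} proved that a graph with $n\ge3$ vertices and minimum degree at least $n/2$ is Hamiltonian. One of the best known extensions of this theorem concerns the \emph{$k$th power} of a Hamilton cycle, in which each vertex is joined to the $k$ vertices that follow it. P\'osa (for $k=2$) and Seymour (for all $k$) conjectured that minimum degree $kn/(k+1)$ forces this structure. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved their conjecture for large $n$.

In a digraph we ask that each vertex send an arc to each of the next $k$ vertices, and we write $C_\ell^k$ for the resulting digraph on $\ell$ vertices. There are two natural degree parameters, the \emph{minimum semi-degree} $\delta^0(D)=\min_v\min\{d^+(v),d^-(v)\}$ and the \emph{minimum total degree} $\delta(D)=\min_v(d^+(v)+d^-(v))$. Semi-degree conditions for powers of Hamilton cycles are well understood in tournaments \cite{BH,DMS}. For general digraphs the semi-degree threshold is the subject of a problem of Treglown \cite{Treglown}.

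This paper is about total degree. Write $n=(k+3)q+r$ with $0\le r\le k+2$, and put
\begin{equation}\label{eq:tau}
\tau_k(n):=2\left\lceil\frac{k+2}{k+3}\,n\right\rceil-
\begin{cases}
1,&\text{if }r\le k-1,\\
2,&\text{if }r\in\{k,k+1\},\\
3,&\text{if }r=k+2.
\end{cases}
\end{equation}
DeBiasio, Han, Lo, Molla, Piga and Treglown \cite[Proposition 3.1]{DHLMPT} constructed $n$-vertex digraphs with minimum total degree $\tau_k(n)-1$ and no copy of $C_n^k$. These consist of $k-1$ independent sets of size about $n/(k+3)$ and two further sets $A,B$ of size about $2n/(k+3)$. No arc goes from $B$ to $A$, and all remaining arcs are present. They conjectured that this construction is optimal.

\begin{conjecture}[{\cite[Conjecture 1.3]{DHLMPT}}]\label{conj}
For each $k\in\mathbb N$ and all sufficiently large $n$, every $n$-vertex digraph $D$ with $\delta(D)\ge\tau_k(n)$ contains $C_n^k$.
\end{conjecture}

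For $k=1$ this follows from a theorem of Ghouila-Houri \cite{GH}. For $k=2$ it was shown in \cite{DHLMPT} that $\delta(D)\ge(8/5+o(1))n$ suffices, and Wang, Wei and Yan then removed the error term.

\begin{theorem}[\cite{WWY}]\label{thm:WWY}
Conjecture~\ref{conj} is true for $k=2$.
\end{theorem}

To our knowledge, the conjecture was open for every $k\ge3$, even asymptotically. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $\ell_0=\ell_0(k)$ with the following property. Let $\ell_1,\dots,\ell_p\ge\ell_0$ be integers with sum $n$, and let $D$ be an $n$-vertex digraph with $\delta(D)\ge\tau_k(n)$. Then $D$ contains vertex-disjoint copies of $C_{\ell_1}^k,\dots,C_{\ell_p}^k$. In particular, Conjecture~\ref{conj} is true for every $k$.
\end{theorem}

Lo \cite{Lo} showed that $\delta(D)\ge(8/5+\eps)n$ forces a $C_\ell^2$-factor when $\ell$ divides $n$ and is large in terms of $\eps$. Wang, Wei and Yan \cite[Question 6.1]{WWY} asked whether such a statement holds for all $k$ and without the error term. Since $\tau_k(n)\le\lceil2(k+2)n/(k+3)\rceil$, Theorem~\ref{thm:main} gives a positive answer.

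\begin{corollary}\label{cor:factor}
If $k\ge2$, $\ell\ge\ell_0(k)$ and $\ell$ divides $n$, then every $n$-vertex digraph $D$ with $\delta(D)\ge\frac{2(k+2)}{k+3}n$ has a $C_\ell^k$-factor.
\end{corollary}

Like \cite{DHLMPT}, we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} together with a multigraph tiling theorem of Czygrinow, DeBiasio, Molla and Treglown \cite{CDMT}. The authors of \cite{DHLMPT} identify the connecting lemma as the main obstacle for $k\ge3$. One difficulty is that, for larger $k$, the last $k$ vertices of a path need not have any common out-neighbor. Our main new ingredient is Lemma~\ref{lem:exchange}, which concerns sets of $k+2$ vertices whose missing arcs form a matching. It says that any such set can be turned into any other by exchanging one vertex at a time, unless the digraph contains two sets resembling $A$ and $B$ above. A dichotomy of a similar kind, for independent transversals in graphs, is due to Buys, Kang and Ozeki \cite{BKO}.

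\smallskip
\noindent\textbf{Organization.} Section~\ref{sec:prep} contains notation, general tools and an outline of the argument. The non-extremal case, including the connecting lemma, is treated in Section~\ref{sec:nonext}, and the extremal case in Section~\ref{sec:ext}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:completion} and close with some remarks in Section~\ref{sec:remarks}.

\section{Preparations for Theorem \ref{thm:main}}\label{sec:prep}

\subsection{Notation}

From now on $k\ge2$ is fixed and $\alpha:=1/(k+3)$. Digraphs have no loops and at most one arc in each direction between two vertices. Unless we say otherwise, $D$ is a digraph with vertex set $V$ and $n=|V|$. We write $a\ll b,c$ if the positive constant $a$ is sufficiently small in terms of $b$ and $c$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$.

A sequence $v_1\dots v_t$ of vertices is a \emph{$k$-walk} if $v_iv_j$ is an arc whenever $0<j-i\le k$. It is a \emph{$k$-path} if, in addition, its entries are distinct. It is \emph{transitive} if $v_iv_j$ is an arc whenever $i<j$. A \emph{$k$-cycle} is a copy of some $C_\ell^k$. Concatenation of sequences is denoted by juxtaposition.

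It is convenient to count missing arcs. For $u\ne v$ let $c(u,v)\in\{0,1,2\}$ be the number of non-arcs among $uv$ and $vu$, and put $c(v,v):=2$. We say that $u$ and $v$ \emph{conflict} if $c(u,v)\ge1$. The set of vertices that conflict with $v$ is denoted by $M(v)$, so $v\in M(v)$. For a multiset $U$ of vertices let $c(v,U):=\sum_{u\in U}c(v,u)$. Thus
\[
|M(v)|\le c(v,V)=2n-d^+(v)-d^-(v).
\]
We write $U+v$ and $U-v$ for the result of adding or removing one copy of $v$.

A multiset $U$ is \emph{sparse} if $c(u,U-u)\le1$ for all $u\in U$. Equivalently, its elements are distinct and its missing arcs are pairwise disjoint. A \emph{tile} is a sparse set of $k+2$ vertices. A \emph{round} is an ordering $s_1\dots s_{k+2}$ of a tile in which every missing arc has the form $s_{i+1}s_i$, with indices modulo $k+2$. Every tile can be ordered as a round, every rotation of a round is a round, and every round is a $k$-path. In particular, $SS$ is a $k$-walk for every round $S$.

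\begin{definition}
A $k$-walk $P$ with at least $k$ entries is \emph{$\beta$-extendable} if $PS$ is a $k$-walk for at least $\beta n^{k+2}$ rounds $S$, and $TP$ is a $k$-walk for at least $\beta n^{k+2}$ rounds $T$.
\end{definition}

The first condition depends only on the last $k$ entries of $P$, and the second only on the first $k$.

For $a,b\in V$, let $\sigma_D(a,b)$ be the number of conflicting pairs in $(M(b)\setminus M(a))\times(M(a)\setminus M(b))$. Put $\sigma(D):=n^{-2}\max_{a,b}\sigma_D(a,b)$.

\begin{definition}\label{def:good}
The digraph $D$ is \emph{$\gamma$-extremal} if $\sigma(D)>4\alpha^2-\gamma$. It is \emph{$\eps$-dense} if $c(v,V)\le(2\alpha+\eps)n$ for all $v\in V$. It is \emph{$(\eps,\gamma)$-good} if it is $\eps$-dense and at least one of the following holds:
\begin{itemize}
\item[(G1)] $\sigma(D)\le4\alpha^2-\gamma+\eps$;
\item[(G2)] at least $(\alpha-\eps)n$ vertices $v$ satisfy $c(v,V)\le\eps n$.
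\end{itemize}
\end{definition}

For small $\eps$, an $(\eps,1)$-good digraph cannot satisfy (G1), so it satisfies (G2).

\subsection{Counting and sampling tools}

\begin{lemma}\label{lem:one}
Let $\eps\le\alpha/(k+2)$, let $D$ be $\eps$-dense, and let $U$ be a multiset of at most $k+2$ vertices. Then at least $\alpha n/2$ vertices $z$ satisfy $c(z,U)\le1$.
\end{lemma}

\begin{proof}
We have $\sum_{z\in V}c(z,U)\le(k+2)(2\alpha+\eps)n\le(2-\alpha)n$. So at most $(1-\alpha/2)n$ terms of the sum are at least $2$.
\end{proof}

Goodness passes to random subsets, even if a few vertices are prescribed.

\begin{lemma}\label{lem:sample}
Let $1/m\ll1/k$, $m\le n$ and $\eps,\gamma>0$. Let $W\subseteq V$ with $|W|\le2k+4$, and choose $Y$ uniformly among the $m$-subsets of $V$ containing $W$. With probability at least $0.9$, both of the following hold:
\begin{itemize}
\item[\rm(i)] $c(v,Y)/m\le c(v,V)/n+m^{-1/4}$ for all $v\in Y$;
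\item[\rm(ii)] if $D$ is $(\eps,\gamma)$-good, then $D[Y]$ is $(\eps+m^{-1/4},\gamma)$-good.
\end{itemize}
\end{lemma}

\begin{proof}
List $Y$ as $y_1,\dots,y_m$, with $W$ first and the other vertices in random order. Fix $i,j\in[m]$ and condition on $y_i=a$ and $y_j=b$. Then $Y$ is uniform among the $m$-sets containing $W':=W\cup\{a,b\}$. A vertex outside $W'$ lies in $Y$ with probability at most $m/n$, and two such vertices do so with probability at most $(m/n)^2$. Hence the means of $c(a,Y)/m$ and $\sigma_{D[Y]}(a,b)/m^2$ are at most $c(a,V)/n+O(1/m)$ and $\sigma(D)+O(1/m)$, respectively.

Exchanging one vertex of $Y\setminus W'$ changes either variable by $O(1/m)$. Expose these vertices one at a time. By Azuma's inequality (see \cite{JLR}), each variable exceeds its mean by $m^{-1/4}/2$ with probability at most $\exp(-\Omega(\sqrt m))$. A union bound over $i,j$ shows that, with probability at least $0.95$, (i) holds and $\sigma(D[Y])\le\sigma(D)+m^{-1/4}$.

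Let $U:=\{v:c(v,V)\le\eps n\}$. The mean of $|U\cap Y|/m$ is at least $|U|/n-O(1/m)$. So, in the same way, $|U\cap Y|/m\ge|U|/n-m^{-1/4}$ with probability at least $0.95$. Together these events imply (ii).
\end{proof}

A \emph{$t$-blow-up} in a family $\mathcal F\subseteq V^m$ is an array $(v_i^j)_{i\in[m],j\in[t]}$ of distinct vertices such that $(v_1^{j_1},\dots,v_m^{j_m})\in\mathcal F$ for all $j_1,\dots,j_m\in[t]$. Its \emph{rows} are the sequences $S^j:=v_1^j\dots v_m^j$. The next lemma is the usual counting form of a theorem of Erd\H os \cite{Erdos}.

\begin{lemma}\label{lem:erdos}
Let $1/n\ll\zeta'\ll\zeta,1/m,1/t$. Every $\mathcal F\subseteq V^m$ with $|\mathcal F|\ge\zeta n^m$ has at least $\zeta'n^{mt}$ $t$-blow-ups.
\end{lemma}

\begin{proof}
Applying Jensen's inequality once for each coordinate gives at least $\zeta^{t^m}n^{mt}$ arrays if repeated vertices are allowed. At most $(mt)^2n^{mt-1}$ arrays have a repeated vertex.
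\end{proof}

If $\mathcal F$ is a family of rounds, then the concatenation $S^1\dots S^t$ of the rows of a blow-up is a $k$-path. Indeed, any $k+2$ consecutive entries form a rotation of a member of $\mathcal F$.

\begin{lemma}\label{lem:most}
If $1/n\ll\beta\ll\zeta,1/k$, then at most $\zeta n^{k+2}$ rounds of $D$ fail to be $\beta$-extendable.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:erdos}, there are at least $\beta n^{3(k+2)}$ $k$-paths $S^1S^2S^3$ made of three such rounds. Some $S^2$ occurs in at least $\beta n^{2(k+2)}$ of them. This $S^2$ is $\beta$-extendable, a contradiction.
\end{proof}

\subsection{Overview of the proof of Theorem \ref{thm:main}}

\noindent\textbf{The non-extremal case.} Here we work with an arbitrary good digraph.

\smallskip
\noindent\textbf{(N1) Exchanging vertices.} Any two tiles are joined by a sequence of tiles in which consecutive members differ in one vertex.

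\smallskip
\noindent\textbf{(N2) Connecting.} It follows that any two rounds are joined by a $k$-walk. We apply this to random subsets of bounded size and pass to a blow-up. This gives short $k$-paths between extendable ends.

\smallskip
\noindent\textbf{(N3) Covering and absorbing.} We cover almost all vertices by boundedly many extendable $k$-paths, join these up, and absorb the rest. Random splitting then gives $k$-cycles of prescribed lengths.

\medskip
\noindent\textbf{The extremal case.} Here there are sets $A,B$ of size about $2\alpha n$ such that almost all pairs in $A\times B$ conflict.

\smallskip
\noindent\textbf{(E1) Bridging.} We find short disjoint $k$-paths from $A$ to $B$ and from $B$ to $A$. Only this step needs the exact value of $\tau_k(n)$.

\smallskip
\noindent\textbf{(E2) Splitting.} We share the other vertices between $A$ and $B$ so that both halves are good by virtue of (G2). The results of the first case then apply to each half.

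\section{The non-extremal case of Theorem \ref{thm:main}}\label{sec:nonext}

We begin by stating the three lemmas on which this case rests. A \emph{connector} from a $k$-walk $P$ to a $k$-walk $P'$ is a $k$-path $Q$ with at least $k$ vertices such that $PQP'$ is a $k$-walk.

\begin{lemma}[Connecting lemma]\label{lem:connect}
Let $1/n\ll\mu\ll\beta,1/L$ and $1/L\ll\eps\ll\gamma,1/k$. Let $D$ be $(\eps,\gamma)$-good, let $P,P'$ be $\beta$-extendable $k$-walks, and let $F\subseteq V$ with $|F|\le\mu n$. Then $D-F$ contains a connector from $P$ to $P'$ with at most $L$ vertices.
\end{lemma}

\begin{lemma}[Almost covering lemma]\label{lem:cover}
Let $1/n\ll\beta\ll\lambda,1/k$ and $\eps\ll1/k$. If $D$ is $\eps$-dense, then all but at most $\lambda n$ vertices of $D$ can be covered by at most $1/\beta$ disjoint $\beta$-extendable $k$-paths.
\end{lemma}

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
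Let $1/n\ll\lambda\ll\beta\ll\eps\ll\gamma,1/k$. Let $D$ be $(\eps,\gamma)$-good, and let $F\subseteq V$ with $|F|\le2\lambda n$. Then $D-F$ contains a $k$-path $P_0$ on at most $\eps n$ vertices which is $\beta$-extendable in $D$ and has the following property. For every $U\subseteq V\setminus V(P_0)$ with $|U|\le3\lambda n$, some $k$-path with vertex set $V(P_0)\cup U$ has the same first $k$ and last $k$ entries as $P_0$.
\end{lemma}

The last two lemmas are variants of the corresponding lemmas in \cite{DHLMPT}. We prove them because we need the paths to be extendable.

\subsection{The connecting lemma}

A \emph{configuration} is a multiset of $k+2$ vertices. Two configurations are \emph{adjacent} if they contain a common multiset of size $k+1$. In particular, each is adjacent to itself. The \emph{tile graph} is the restriction of this relation to tiles.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
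Let $\eps\ll\gamma,1/k$. The tile graph of every $(\eps,\gamma)$-good digraph is connected.
\end{lemma}

The proof is a confluence argument in the style of Newman's lemma \cite{Newman}. It also uses a swap that removes a missing arc, taken from the proof of the Tur\'an-type theorem in \cite{CDMT}.

\begin{proof}
Let $w(u,v)$ be $0$, $1$ or $3$ according as $c(u,v)$ is $0$, $1$ or $2$, and let $w(v,U):=\sum_{u\in U}w(v,u)$. Note that $w(v,U)=c(v,U)$ whenever either side is at most $1$. For a multiset $U=\{u_1,\dots,u_m\}$ put
\[
\Phi(U):=\sum_{i<j}w(u_i,u_j).
\]

\noindent\emph{Case 1: $D$ satisfies {\rm(G1)}.}
Suppose that the tile graph is disconnected. Color the tiles red and blue, using both colors, so that adjacent tiles have the same color. We extend the coloring to all configurations by induction on $\Phi$. If $S$ is not a tile, fix $u_S\in S$ with $w(u_S,S-u_S)\ge2$. By Lemma~\ref{lem:one} we can also fix $z_S$ with $w(z_S,S-u_S)\le1$. Then $\Phi(S-u_S+z_S)<\Phi(S)$, and we give $S$ the color of $S-u_S+z_S$.

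Any configuration can be turned into any other by changing one element at a time. So some two adjacent configurations $S,S'$ have different colors. Let $t$ be the least value of $\max\{\Phi(S),\Phi(S')\}$ over all such pairs. Call a configuration \emph{low} if its value of $\Phi$ is less than $t$. Thus adjacent low configurations have the same color.

\begin{claim}\label{cl:down}
If $\Phi(S)=t$, then every low configuration $S'$ adjacent to $S$ has the color of $S$.
\end{claim}

\begin{claimproof}
Write $S'=S-s+s'$. If $S$ is a tile, then $w(s',S-s)<w(s,S-s)\le1$. So $S'$ is also a tile, and we are done.

Suppose that $S$ is not a tile, and put $u:=u_S$. Every low configuration containing $S-u$ is adjacent to the low configuration $S-u+z_S$, and so has the color of $S$. We may therefore assume that $s\ne u$, and write $S=Y+u+s$ and $S'=Y+u+s'$, where $|Y|=k$. Replacing $s'$ by a vertex that minimizes $w(\cdot,Y+u)$ keeps $S'$ low and does not change its color. So by Lemma~\ref{lem:one} we may assume that $w(s',Y+u)\le1$.

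By Lemma~\ref{lem:one} again, there is $z$ with $w(z,Y+s+s')\le1$. Put
\[
S_1:=Y+s+z\qquad\text{and}\qquad S_2:=Y+s'+z.
\]
Then $S_1$ is low and contains $S-u$, so it has the color of $S$. Since $S_2$ is adjacent to both $S_1$ and $S'$, it remains to show that $S_2$ is low. We have $\Phi(S_2)\le\Phi(Y)+w(s',Y)+1$. If $w(u,Y)\ge1$, then this is at most $\Phi(S')<t$. If $w(u,Y)=0$, then $w(u,s)\ge2$, so $w(u,s)=3$. In this case $\Phi(S_2)\le\Phi(Y)+2<\Phi(S)=t$.
\end{claimproof}

By the claim and the choice of $t$, there are configurations $X+s$ and $X+s'$ of different colors with $\Phi(X+s)=\Phi(X+s')=t$. The claim also shows that no low configuration is adjacent to both. In particular, no configuration $X+z$ is low. Hence
\begin{equation}\label{eq:min}
w(s,X)=w(s',X)=\min_{z\in V}w(z,X)\le1.
\end{equation}

\begin{claim}\label{cl:X}
The multiset $X$ is sparse, and the minimum in \eqref{eq:min} equals $1$.
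\end{claim}

\begin{claimproof}
Suppose that $w(u,X-u)\ge2$ for some $u\in X$. By Lemma~\ref{lem:one} there is $z$ with $w(z,X-u+s+s')\le1$. Then $X-u+z+s$ and $X-u+z+s'$ are adjacent and low. By Claim~\ref{cl:down} they have the colors of $X+s$ and $X+s'$, respectively, which is a contradiction. So $X$ is sparse. If the minimum were $0$, then $X+s$ and $X+s'$ would be adjacent tiles of different colors.
\end{claimproof}

Let $Z:=\{z\in V:c(z,X)=1\}$. Every vertex $z\notin Z$ has $c(z,X)\ge2$, so $2n-|Z|\le(k+1)(2\alpha+\eps)n$. This gives
\begin{equation}\label{eq:Z}
|Z|\ge(4\alpha-(k+1)\eps)n.
\end{equation}
For each $z\in Z$ we have $\Phi(X+z)=\Phi(X)+1=t$. Partition $Z$ into sets $A$ and $B$ according to the color of $X+z$. Both sets are nonempty, since $s$ and $s'$ lie in different ones.

\begin{claim}\label{cl:AB}
Every $x\in A$ conflicts with every $y\in B$.
\end{claim}

\begin{claimproof}
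Suppose that $c(x,y)=0$. The configurations $X+x$ and $X+y$ are adjacent and have different colors, so they are not both tiles. Say $X+x$ is not a tile. Then the unique $u\in X$ that conflicts with $x$ has $c(u,X-u)=1$. Therefore
\[
\Phi(X-u+x+y)=\Phi(X)-1+w(y,X-u)\le\Phi(X)<t.
\]
This low configuration is adjacent to both $X+x$ and $X+y$, contrary to Claim~\ref{cl:down}.
\end{claimproof}

Fix $a\in A$ and $b\in B$. By Claim~\ref{cl:AB}, $A\subseteq M(b)$ and $B\subseteq M(a)$. Hence $Z\setminus M(a)$ is a subset of both $A$ and $M(b)\setminus M(a)$. Likewise, $Z\setminus M(b)$ is a subset of both $B$ and $M(a)\setminus M(b)$. By \eqref{eq:Z}, each of $Z\setminus M(a)$ and $Z\setminus M(b)$ has at least $(2\alpha-(k+2)\eps)n$ vertices. Using Claim~\ref{cl:AB} once more, we get
\[
\sigma(D)\ge(2\alpha-(k+2)\eps)^2\ge4\alpha^2-4\eps,
\]
which contradicts (G1).

\medskip
\noindent\emph{Case 2: $D$ satisfies {\rm(G2)}.}
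Greedily choose a set $K$ of $k+2$ pairwise non-conflicting vertices $v$ with $c(v,V)\le\eps n$. Then $K$ is a tile, and $W:=\bigcup_{v\in K}M(v)$ has fewer than $\alpha n/2$ vertices. In a given component of the tile graph, choose $S$ with $|S\cap W|$ minimum and, subject to this, with $\Phi(S)$ minimum.

Suppose that there is $x\in S\cap W$. Lemma~\ref{lem:one} gives $z\notin W$ with $c(z,S)\le1$. If $S+z$ is sparse, then $S-x+z$ is a tile with fewer vertices in $W$. Otherwise $z$ conflicts with some $u\in S$ that has $c(u,S-u)=1$. Then $S-u+z$ is a tile with smaller $\Phi$ and no more vertices in $W$. Both outcomes contradict the choice of $S$.

So $S\cap W=\emptyset$, and $S\cup K$ is sparse. We can now replace the vertices of $S$ by those of $K$ one at a time. Hence every component contains $K$.
\end{proof}

The exchange lemma ignores the directions of the missing arcs. The next lemma takes them into account.

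\begin{lemma}\label{lem:walk}
Let $\eps\ll\gamma,1/k$, and let $S,T$ be rounds in an $(\eps,\gamma)$-good digraph. Then some $k$-walk begins with $S$ and ends with $T$.
\end{lemma}

\begin{proof}
Call a sequence $P$ of at least $k$ vertices \emph{closed} if $PP$ is a $k$-walk. Then $PP\dots P$ is a $k$-walk, and all rotations of $P$ are closed. For closed $P$ and $Q$, write $P\sim Q$ if some $k$-walk begins with $P$ and ends with $Q$, and vice versa. This is an equivalence relation. Moreover,
\begin{equation}\label{eq:interval}
\text{$P\sim Q$ whenever $P$ and $Q$ have a common cyclic interval of $k$ entries.}
\end{equation}
Indeed, at an occurrence of this interval we can switch from repeating $P$ to repeating $Q$, or back. In particular, a closed sequence is equivalent to its rotations.

A \emph{block system} is a family of disjoint transitive sequences, called \emph{blocks}, with no conflicts between different blocks. A \emph{pass} is an ordering of all the vertices of the system that respects the order within each block. The following is immediate from the definitions.
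\begin{itemize}
\item[$(*)$] A concatenation of passes is a $k$-walk if, for each block and each two consecutive passes, at least $k$ entries lie strictly between the last vertex of the block in the first pass and its first vertex in the second.
\end{itemize}
The \emph{blocks of a sparse set} are its conflicting pairs, each ordered along its arc, and its remaining single vertices. The rounds on a tile are exactly the rotations of the concatenations of its blocks.

\begin{claim}\label{cl:same}
Any two rounds on the same tile $U$ are equivalent.
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem:one} there is $z$ with $c(z,U)\le1$. Let $B_0$ be the block of $U$ containing the vertex that conflicts with $z$, or any block if there is no such vertex. The missing arcs on $B_0+z$ form an oriented forest, so $B_0+z$ has a transitive ordering $B_0^+$. Replacing $B_0$ by $B_0^+$ gives a block system on $k+3$ vertices whose blocks have size at most $3$. By $(*)$, every concatenation of all these blocks is closed.

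Up to rotation, each round on $U$ has the form $B_0\Pi$, where $\Pi$ is a concatenation of the other blocks. As $|\Pi|\ge k$, \eqref{eq:interval} gives $B_0\Pi\sim B_0^+\Pi$. So it suffices to show that interchanging two consecutive blocks $B,B'$ of $\Pi$ preserves the class of $B_0^+\Pi$. After a rotation, this amounts to showing that $BB'R\sim B'BR$, where $R$ is a concatenation of the remaining blocks, including $B_0^+$.

If $|B|+|B'|\le3$, then $|R|\ge k$ and \eqref{eq:interval} applies. Otherwise $B=ab$, $B'=xy$ and $|R|=k-1$. Consider the three passes
\[
abxyR\quad axybR\quad xyabR.
\]
Successive occurrences of $B$ are separated by $xyR$ and by $Rxy$. Those of $B'$ are separated by $Ra$ and by $bR$. Each block of $R$ has size at most $3$ and recurs with period $k+3$. So the concatenation is a $k$-walk by $(*)$. Interchanging the roles of $B$ and $B'$ gives a $k$-walk in the other direction.
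\end{claimproof}

\begin{claim}\label{cl:adjacent}
Any two adjacent tiles $X+s$ and $X+s'$ have equivalent rounds.
\end{claim}

\begin{claimproof}
In each case we exhibit rounds to which \eqref{eq:interval} applies. If $c(s,X)=0$, take a round of the form $s'\Pi$ on $X+s'$; then $s\Pi$ is a round on $X+s$. The case $c(s',X)=0$ is symmetric.

Otherwise $s$ conflicts with some $u\in X$, and $s'$ with some $u'\in X$. Let $B$ and $B'$ be the blocks on $\{s,u\}$ and $\{s',u'\}$, and let $\Pi$ be a concatenation of the blocks of $X\setminus\{u,u'\}$. If $u=u'$, then $|\Pi|=k$, and we take $B\Pi$ and $B'\Pi$. If $u\ne u'$, then $|\Pi|=k-1$. When $B'=s'u'$, the rounds $Bu'\Pi$ and $us'u'\Pi$ share $u'\Pi$. When $B'=u's'$, the rounds $\Pi u'B$ and $\Pi u's'u$ share $\Pi u'$.
\end{claimproof}

These two claims and Lemma~\ref{lem:exchange} show that all rounds are equivalent.
\end{proof}

The walks just constructed repeat vertices many times. To obtain paths we work in a blow-up of a small random subdigraph, a device used systematically by Lang and Sanhueza-Matamala \cite{LS}.

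\begin{proof}[\textbf{Proof of Lemma~\ref{lem:connect}}]
Choose $m$ with $1/L\ll1/m\ll\eps$. There are at least $\beta^2n^{2k+4}/2$ pairs of disjoint rounds $S,T$ such that $PS$ and $TP'$ are $k$-walks. For each pair, apply Lemma~\ref{lem:sample} with $W=V(S)\cup V(T)$. It shows that $ST$ extends in at least $n^{m-2k-4}/2$ ways to a sequence of $m$ distinct vertices that induce a $(2\eps,\gamma)$-good digraph. By the pigeonhole principle, there is a family $\mathcal F$ of at least $2^{-m^2-2}\beta^2n^m$ of these sequences which all induce the same labeled digraph $R$ on $[m]$.

The digraph $R$ is $(2\eps,\gamma)$-good, and $(1,\dots,k+2)$ and $(k+3,\dots,2k+4)$ are rounds of $R$. By Lemma~\ref{lem:walk}, some $k$-walk $i_1\dots i_t$ in $R$ begins with the first round and ends with the second. A shortest such walk repeats no segment of $k+2$ entries, so we may assume that $t\le m^{k+2}+k+1\le L$.

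At most $mL\mu n^{mL}$ arrays of $mL$ vertices meet $F$. So Lemma~\ref{lem:erdos} gives an $L$-blow-up $(v_i^j)$ in $\mathcal F$ that avoids $F$. Put $Q:=v_{i_1}^1v_{i_2}^2\dots v_{i_t}^t$. If $ii'$ is an arc of $R$, then $v_i^jv_{i'}^{j'}$ is an arc of $D$ for all $j,j'$. Hence $Q$ is a $k$-path. Its first $k+2$ entries are the round $S$ of some member of $\mathcal F$, and its last $k+2$ entries are the round $T$ of some member of $\mathcal F$. Thus $PQP'$ is a $k$-walk.
\end{proof}

\subsection{The almost covering and absorbing lemmas}

A multigraph is \emph{standard} if it has no loops and all multiplicities are at most $2$. Let $\overline{\mathcal K}_r$ be the family of standard multigraphs on $r$ vertices in which the pairs of some (possibly empty) matching have multiplicity $1$ and all other pairs have multiplicity $2$. We use two results from \cite{CDMT}, which are also recorded in \cite[Subsection 4.1]{WWY}. The first is the multigraph regularity lemma, combined with the degree bound for the reduced multigraph.

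\begin{lemma}[\cite{CDMT}]\label{lem:reg}
Let $1/n\ll1/t_1\ll1/t_0,\rho$ and $0<d<1$, and let $G$ be a standard multigraph on $n$ vertices. There are disjoint vertex sets $V_1,\dots,V_t$ of equal size, with $t_0\le t\le t_1$, covering all but at most $\rho n$ vertices, and a standard multigraph $\Gamma$ on $[t]$, such that:
\begin{itemize}
\item[\rm(i)] $\delta(\Gamma)\ge(\delta(G)/n-8d-6\rho)t$;
\item[\rm(ii)] if $ij$ has multiplicity $s\ge1$ in $\Gamma$, then there is a $\rho$-regular bipartite graph of density at least $d$ between $V_i$ and $V_j$ all of whose edges have multiplicity at least $s$ in $G$.
\end{itemize}
\end{lemma}

\begin{lemma}[\cite{CDMT}]\label{lem:tiling}
Let $r\ge2$ and $1/t\ll\eta\ll1/r$. In every standard multigraph $\Gamma$ on $t$ vertices with $\delta(\Gamma)\ge2(1-1/r+\eta)t$, all but at most $\eta t$ vertices can be covered by disjoint copies of members of $\overline{\mathcal K}_r$.
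\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cover}}]
Choose $\beta\ll\zeta\ll1/t_1\ll1/t_0\ll\rho\ll d\ll\eta\ll\lambda,1/k$. Apply Lemma~\ref{lem:reg} to the multigraph obtained from $D$ by forgetting directions. Since $\alpha<1/(k+2)$ and $\eps\ll1/k$, Lemma~\ref{lem:tiling} applies to $\Gamma$ with $r=k+2$.

Let $U_1,\dots,U_{k+2}$ be the clusters of one of the resulting copies, and let $U_i'\subseteq U_i$ with $|U_i'|\ge\eta|U_i|$. We claim that $\bigcup_iU_i'$ contains a $\beta$-extendable $k$-path on at least $\beta n$ vertices that meets all the sets $U_i'$ equally often.

By Lemma~\ref{lem:reg}(ii) and the counting lemma for regular pairs, at least $2(k+2)!\,\zeta n^{k+2}$ tiles of $D$ have one vertex in each $U_i'$. Order each of them as a round. By Lemma~\ref{lem:most} and the pigeonhole principle, after relabeling the clusters there is a family $\mathcal F\subseteq U_1'\times\dots\times U_{k+2}'$ of at least $\zeta n^{k+2}$ $\beta$-extendable rounds.

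As long as some choice of $k+1$ coordinates and their values extends to a positive number of members of $\mathcal F$ that is smaller than $\zeta n/(k+2)$, delete these members. Fewer than $\zeta n^{k+2}$ members are deleted in total, so $\mathcal F$ stays nonempty. Start with any remaining member, and replace its coordinates in the cyclic order $1,2,\dots,k+2,1,2,\dots$ by unused vertices, always staying in $\mathcal F$. We can continue until $\lfloor\zeta n/(k+2)\rfloor$ vertices of each $U_i'$ have been used. List the vertices in order of appearance. Any $k+2$ consecutive ones form a round, so we have a $k$-path. It begins and ends with members of $\mathcal F$, so it is $\beta$-extendable. This proves the claim.

For each copy, remove such paths until less than an $\eta$-fraction of each of its clusters is left. Altogether we obtain at most $1/\beta$ paths, and at most $(\rho+2\eta)n\le\lambda n$ vertices are uncovered.
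\end{proof}

\begin{lemma}\label{lem:insert}
Let $\eps\ll1/k$ and let $D$ be $\eps$-dense. For every $v\in V$ there is a round $S$ avoiding $v$ such that $SvS$ is a $k$-walk.
\end{lemma}

\begin{proof}
Among the multisets of $k+1$ vertices from $V\setminus M(v)$, choose $X$ with $\Phi(X)$ minimum, where $\Phi$ is as in the proof of Lemma~\ref{lem:exchange}. For any $u\in X$, Lemma~\ref{lem:one} gives $z$ with $c(z,X-u+v+v)\le1$. Then $z\notin M(v)$, and comparing $X$ with $X-u+z$ shows that $c(u,X-u)\le1$. So $X$ is sparse.

Now choose $z$ with $c(z,X+v)\le1$. If $X+z$ is not a tile, then $z$ conflicts with some $u\in X$ that has $c(u,X-u)=1$. But then $z\notin M(v)$ and $\Phi(X-u+z)<\Phi(X)$, a contradiction. So $X+z$ is a tile, and $c(v,X+z)\le1$.

Order $X+z$ as a round $S$. If an arc $vz$ is missing, rotate $S$ so that $z$ is last. Otherwise rotate it so that $z$ is first. Then $v$ receives arcs from the last $k$ entries of $S$ and sends arcs to the first $k$. Since $SS$ is a $k$-walk, so is $SvS$.
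\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:absorb}}]
Choose $\lambda\ll\nu\ll\mu\ll\beta\ll\zeta'\ll\zeta\ll1/m,1/L\ll\eps$. A \emph{$v$-absorber} is a $\beta$-extendable $k$-path $S^1S^2$ with $|S^1|=|S^2|=k+2$ such that $S^1vS^2$ is a $k$-walk.

Fix $v\in V$, and let $Y$ be a random $m$-set containing $v$. By Lemma~\ref{lem:sample}(i), with probability at least $0.9$ the digraph $D[Y]$ is $2\eps$-dense, and so contains a round as in Lemma~\ref{lem:insert}. A given round avoiding $v$ lies in $Y$ with probability at most $(m/n)^{k+2}$. Hence $SvS$ is a $k$-walk for at least $2\zeta n^{k+2}$ rounds $S$ of $D$. By Lemma~\ref{lem:most}, at least $\zeta n^{k+2}$ of them are $\beta$-extendable. The rows of any $2$-blow-up in this last family form a $v$-absorber. So, by Lemma~\ref{lem:erdos}, there are at least $\zeta'n^{2k+4}$ $v$-absorbers that avoid $F$.

Select each $(2k+4)$-tuple of vertices of $D-F$ independently with probability $\nu n^{-2k-3}$. By the Chernoff and Markov inequalities, with positive probability all of the following hold: at most $2\nu n$ tuples are selected; at most $3(2k+4)^2\nu^2n$ pairs of them intersect; and for each $v$ at least $\zeta'\nu n/2$ of them are $v$-absorbers. Discard the tuples that meet another selected tuple, and those that are not absorbers. Every $v$ retains at least $\zeta'\nu n/4\ge3\lambda n$ absorbers.

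Use Lemma~\ref{lem:connect} to join the remaining absorbers into one $k$-path $P_0$. At each step we avoid $F$, all these absorbers and all earlier connectors, which is at most $2\lambda n+2\nu n(L+2k+4)\le\mu n$ vertices. The path $P_0$ has at most $\eps n$ vertices. It begins and ends with absorbers, so it is $\beta$-extendable. Given $U$, we insert each $v\in U$ into the middle of its own $v$-absorber.
\end{proof}

\subsection{Spanning $k$-paths and $k$-cycles}

\begin{lemma}\label{lem:ham}
Let $1/n\ll\beta,\eps$ and $\eps\ll\gamma,1/k$, and let $D$ be $(\eps,\gamma)$-good.
\begin{itemize}
\item[\rm(a)] The digraph $D$ has a spanning $k$-cycle.
\item[\rm(b)] If $P,P'$ are disjoint $\beta$-extendable $k$-paths on $k$ vertices each, then $D$ has a spanning $k$-path that begins with $P$ and ends with $P'$.
\end{itemize}
\end{lemma}

\begin{proof}
Decreasing $\beta$ if necessary, choose $1/n\ll\mu\ll\beta'\ll\lambda\ll\beta,1/L\ll\eps$. Put $W:=\emptyset$ in (a) and $W:=V(P)\cup V(P')$ in (b).

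We first choose a reservoir. The connectors from one $k$-walk to another depend only on the last $k$ entries of the former and the first $k$ entries of the latter. So the ordered pairs of $\beta'$-extendable $k$-walks fall into at most $n^{2k}$ types. For each type, repeated use of Lemma~\ref{lem:connect} gives at least $\mu n/(2L)$ disjoint connectors in $D-W$, each on at most $L$ vertices. Put each vertex of $V\setminus W$ into a set $\mathcal R$ independently with probability $\lambda$. By Chernoff's inequality and a union bound, we can fix $\mathcal R$ so that $|\mathcal R\cup W|\le2\lambda n$ and $\mathcal R$ contains at least $\lambda^L\mu n/(4L)$ of these connectors for each type.

Let $P_0$ be given by Lemma~\ref{lem:absorb} with $F:=\mathcal R\cup W$. The digraph $D':=D-(F\cup V(P_0))$ has at least $(1-2\eps)n$ vertices and is $3\eps$-dense. Apply Lemma~\ref{lem:cover} to $D'$ with $2\beta'$ in place of $\beta$. We obtain disjoint $k$-paths $P_1,\dots,P_s$, with $s\le1/\beta'$, that cover all but at most $\lambda n$ vertices of $D'$. They are $\beta'$-extendable in $D$.

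For (a), join $P_0,P_1,\dots,P_s$ cyclically by disjoint connectors in $\mathcal R$. For (b), join $P,P_0,\dots,P_s,P'$ in this order. This is possible because at most $s+2$ connectors are needed. Every piece has at least $k$ vertices, so the result is a $k$-cycle or a $k$-path, respectively. At most $3\lambda n$ vertices are left over, and $P_0$ absorbs them.
\end{proof}

We pass from one cycle to many by repeated random splitting, following Lo \cite{Lo}.

\begin{theorem}\label{thm:good}
Let $1/\ell_0\ll\eps\ll\gamma,1/k$, and let $\ell_1,\dots,\ell_p\ge\ell_0$ have sum $n$. If $D$ is $(\eps,\gamma)$-good, then it contains disjoint $k$-cycles of orders $\ell_1,\dots,\ell_p$.
\end{theorem}

\begin{proof}
Start with the set $V$ and the list $\ell_1,\dots,\ell_p$. Suppose that a set $U$ has been assigned a list of at least two terms with sum $|U|$, and that $D[U]$ is $(\eps',\gamma)$-good. Find the first term at which the partial sum exceeds $|U|/2$. Cut the list into the earlier terms, this term, and the later terms, and discard empty lists. Each new list with more than one term has sum at most $|U|/2$. Partition $U$ at random into at most three sets whose sizes are the sums of the new lists. By Lemma~\ref{lem:sample}, with positive probability each new set $U'$ induces an $(\eps'+|U'|^{-1/4},\gamma)$-good digraph. Fix such a partition and repeat.

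We end with a partition of $V$ into sets of sizes $\ell_1,\dots,\ell_p$. Along the chain of sets leading to any one of them, the size at least halves at every step except possibly the last. So the first parameter increases in total by at most
\[
\ell_0^{-1/4}\Bigl(1+\sum_{i\ge0}2^{-i/4}\Bigr)\le8\ell_0^{-1/4}\le\eps.
\]
Thus each final set induces a $(2\eps,\gamma)$-good digraph, and Lemma~\ref{lem:ham}(a) applies to it.
\end{proof}

\section{The extremal case of Theorem \ref{thm:main}}\label{sec:ext}

\begin{theorem}\label{thm:ext}
Let $1/\ell_0\ll\gamma\ll1/k$, and let $\ell_1,\dots,\ell_p\ge\ell_0$ have sum $n$. If $D$ is $\gamma$-extremal and $\delta(D)\ge\tau_k(n)$, then $D$ contains disjoint $k$-cycles of orders $\ell_1,\dots,\ell_p$.
\end{theorem}

Throughout this section $D$ is as in Theorem~\ref{thm:ext}, and we fix constants
\[
1/\ell_0\ll1/m\ll\gamma\ll\eta\ll\eps\ll1/k.
\]

\subsection{Setup for the extremal theorem}

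Put $\Delta:=2n-\tau_k(n)$, so that $c(v,V)\le\Delta$ for all $v$. With $n=(k+3)q+r$ as in \eqref{eq:tau}, we have the following values.
\[
\begin{array}{c|ccc}
&r\le k-1&r\in\{k,k+1\}&r=k+2\\ \hline
\Delta&2q+1&2q+2&2q+3\\
2(\Delta-2)+(k-1)\lfloor\Delta/2\rfloor&(k+3)q-2&(k+3)q+k-1&(k+3)q+k+1
\end{array}
\]
In every case,
\begin{equation}\label{eq:exact}
|\Delta-2\alpha n|\le3\qquad\text{and}\qquad n>2(\Delta-2)+(k-1)\lfloor\Delta/2\rfloor.
\end{equation}

\begin{lemma}\label{lem:structure}
There is a partition $V=A\cup B\cup C\cup E$ such that:
\begin{itemize}
\item[\rm(S1)] $|A|,|B|=(2\alpha\pm\eta)n$, $|C|=((k-1)\alpha\pm\eta)n$ and $|E|\le\eta n$;
\item[\rm(S2)] $c(v,X\cup C)\le\eta n$ whenever $X\in\{A,B\}$ and $v\in X$;
\item[\rm(S3)] $c(v,A\cup B)\le\eta n$ for all $v\in C$;
\item[\rm(S4)] at least $\alpha^2n^2$ arcs go from $A$ to $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $a,b$ with $\sigma_D(a,b)>(4\alpha^2-\gamma)n^2$, and put $A_0:=M(b)\setminus M(a)$ and $B_0:=M(a)\setminus M(b)$. These sets are disjoint and have size at most $\Delta$. So both have size $(2\alpha\pm O(\gamma))n$, and at most $2\gamma n^2$ pairs in $A_0\times B_0$ do not conflict. Obtain $A$ and $B$ from $A_0$ and $B_0$ by deleting the vertices that lie in more than $\sqrt\gamma n$ such pairs. Then $|A|,|B|=(2\alpha\pm O(\sqrt\gamma))n$.

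Each $v\in A$ has $c(v,B)\ge|B|-\sqrt\gamma n$, and hence $c(v,V\setminus B)=O(\sqrt\gamma n)$. The same holds with $A$ and $B$ interchanged. Let $E$ be the set of vertices $v\notin A\cup B$ with $c(v,A\cup B)>\eta n$, and let $C:=V\setminus(A\cup B\cup E)$. Double counting gives $|E|\eta n=O(\sqrt\gamma n^2)$. As $1-4\alpha=(k-1)\alpha$, (S1)--(S3) follow.

Finally, at least $|A|(2|B|-\Delta)\ge2\alpha^2n^2$ arcs join $A$ and $B$. So (S4) holds after interchanging $A$ and $B$ if necessary.
\end{proof}

\subsection{Constructing two bridges}

Let $\{X,Y\}=\{A,B\}$. A \emph{bridge from $X$ to $Y$} is a $k$-path on at most $3k+1$ vertices whose first $k$ vertices lie in $X$ and whose last $k$ vertices lie in $Y$. For $k=2$, short paths of this kind play the same role in \cite[Subsection 4.4]{WWY}.

\begin{lemma}\label{lem:bridges}
There are disjoint bridges $P_{AB}$ from $A$ to $B$ and $P_{BA}$ from $B$ to $A$.
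\end{lemma}

\begin{proof}
For $v\in V$, let $M^*(v)$ be a smaller one of the sets $V\setminus N^+(v)$ and $V\setminus N^-(v)$. Both sets contain $v$, and their sizes add up to $c(v,V)$. So $v\in M^*(v)$ and $|M^*(v)|\le\lfloor\Delta/2\rfloor$.

Call a sequence $v_1\dots v_t$ \emph{greedy} if $v_j\notin M^*(v_i)$ whenever $i<j$. Each entry of a greedy sequence either sends arcs to all later entries or receives arcs from all of them. Hence every greedy sequence can be reordered to be transitive. We will also use two simple facts.
\begin{itemize}
\item[(F1)] Every $C'\subseteq C$ with $|C\setminus C'|\le5\eps n$ contains a greedy sequence of $k-1$ vertices. This holds because $|C'|>(k-2)\lfloor\Delta/2\rfloor$ by (S1).
\item[(F2)] Every subset of $A$ or of $B$ with at least $\eps n/2$ vertices contains $k$ pairwise non-conflicting vertices. This follows from (S2).
\end{itemize}

\begin{claim}\label{cl:arc}
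Let $\{X,Y\}=\{A,B\}$, and let $F\subseteq V$ with $|F|\le3k+1$. If $xy$ is an arc of $D-F$ with $c(x,X\cup C)\le2\eps n$ and $c(y,Y\cup C)\le2\eps n$, then $D-F$ contains a bridge from $X$ to $Y$.
\end{claim}

\begin{claimproof}
By (F1), there is a transitive sequence $T$ of $k-1$ vertices in $C\setminus(M(x)\cup M(y)\cup F)$. By (S3) and (F2), there are pairwise non-conflicting vertices $x_1,\dots,x_k\in X\setminus(F\cup\{y\})$ that conflict neither with $x$ nor with any vertex of $T$. Choose $y_1,\dots,y_k\in Y\setminus(F\cup\{x\})$ in the same way for $y$ and $T$. Then $x_1\dots x_k\,x\,T\,y\,y_1\dots y_k$ is a bridge.
\end{claimproof}

It suffices to find a bridge $P_{BA}$ from $B$ to $A$. Indeed, by (S4) some arc from $A$ to $B$ then avoids $P_{BA}$, and (S2) and Claim~\ref{cl:arc} give $P_{AB}$. Define
\[
A^*:=\{v\in V:|N^-(v)\cap B|<\eps n\}\qquad\text{and}\qquad B^*:=\{v\in V:|N^+(v)\cap A|<\eps n\}.
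\]
Take a greedy sequence $v_1\dots v_{k-1}$ in $C$, and let $Z:=V\setminus\bigcup_iM^*(v_i)$. By \eqref{eq:exact},
\begin{equation}\label{eq:left}
|Z|\ge n-(k-1)\lfloor\Delta/2\rfloor>2(\Delta-2).
\end{equation}

\noindent\emph{Case 1: there is $z\in Z\setminus(A^*\cup B^*)$.}
The sequence $v_1\dots v_{k-1}z$ is greedy; let $T$ be a transitive reordering of it. By (S3), at least $\eps n/2$ vertices of $N^-(z)\cap B$ conflict with none of the $v_i$. By (F2), there are pairwise non-conflicting vertices $b_1,\dots,b_k$ among them. Choose $a_1,\dots,a_k\in N^+(z)\cap A$ in the same way. Since $T$ has $k$ entries, $b_1\dots b_k\,T\,a_1\dots a_k$ is a bridge from $B$ to $A$.

\medskip
\noindent\emph{Case 2: $Z\subseteq A^*\cup B^*$.}
Every $a\in A^*$ has $c(a,B)\ge|B|-\eps n$, and therefore $c(a,V\setminus B)\le2\eps n$. Similarly, every $b\in B^*$ has $c(b,A)\ge|A|-\eps n$ and $c(b,V\setminus A)\le2\eps n$. In particular, $A^*$ and $B^*$ are disjoint. Double counting gives $|A^*|(|B|-\eps n)\le|B|\Delta$, so $|A^*|\le3\alpha n$. Likewise $|B^*|\le3\alpha n$.

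It now follows from \eqref{eq:left} that both sets are nonempty and that one of them has more than $\Delta-2$ vertices. As $c(v,v)=2$, each vertex conflicts with at most $\Delta-2$ other vertices. So some $b\in B^*$ and $a\in A^*$ do not conflict. Claim~\ref{cl:arc}, applied to the arc $ba$, gives a bridge from $B$ to $A$.
\end{proof}

\subsection{Splitting the vertex set}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ext}}]
Take the bridges from Lemma~\ref{lem:bridges}. Let $W_A\subseteq A$ consist of the last $k$ vertices of $P_{BA}$ and the first $k$ vertices of $P_{AB}$. Define $W_B\subseteq B$ symmetrically. Let $I$ be the set of all other vertices of the two bridges, so $|I|\le2k+2$.

\medskip
\noindent\textbf{Step 1: Two good halves.}
By considering a random bisection, we find a partition $C\setminus I=C_A\cup C_B$ into sets whose sizes differ by at most one, such that
\[
c(v,C_A),\ c(v,C_B)\le c(v,C)/2+\eta n\qquad\text{for all }v\in V.
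\]
Let $E_A:=\{v\in E:c(v,A)\le c(v,B)\}$ and $E_B:=E\setminus E_A$. For $X\in\{A,B\}$ put $V_X:=(X\cup C_X\cup E_X)\setminus I$. By (S1), $|V_X|\ge(1/2-2\eta)n$. By (S3) and the definition of $E_X$, every $v\in C\cup E_X$ satisfies $c(v,X)\le c(v,A\cup B)/2+\eta n$. Since $c(v,E)\le2\eta n$, such a vertex has $c(v,V_X)\le\Delta/2+4\eta n$. By (S2), every $v\in X$ has $c(v,V_X)\le3\eta n$.

Let $j$ be the least index with $\ell_1+\dots+\ell_j>|V_A|$, and put
\[
m_A:=|V_A|-\sum_{i<j}\ell_i\qquad\text{and}\qquad m_B:=|V_B|-\sum_{i>j}\ell_i.
\]
Then $0\le m_A<\ell_j$ and $m_A+m_B=\ell_j-|I|\ge2m$, so $m_B>-|I|$. Keeping $j$ fixed, move at most $m+|I|\le\eta n$ vertices of $C$ from one of $V_A,V_B$ to the other so that $m_A,m_B\ge m$. There are enough such vertices on either side, because $k\ge2$. After this change, for $X\in\{A,B\}$ we have $|V_X|\ge(1/2-3\eta)n$ and
\[
c(v,V_X)\le\Delta/2+6\eta n\quad\text{for }v\in V_X,\qquad c(v,V_X)\le5\eta n\quad\text{for }v\in X.
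\]
Hence $D[V_X]$ and $D[V_X\setminus W_X]$ are $\eps$-dense and satisfy (G2). So both are $(\eps,1)$-good.

\medskip
\noindent\textbf{Step 2: The cycles within the halves.}
For $X\in\{A,B\}$, let $Y_X$ be a random $m_X$-subset of $V_X$ containing $W_X$. Then $V_X\setminus Y_X$ is a uniformly random subset of $V_X\setminus W_X$ of a fixed size, which is either $0$ or at least $\ell_0$. By two applications of Lemma~\ref{lem:sample}, we can fix $Y_X$ so that:
\begin{itemize}
\item $D[Y_X]$ is $(2\eps,1)$-good, and $c(v,Y_X)\le2\eps m_X$ for all $v\in W_X$;
\item $D[V_X\setminus Y_X]$ has no vertices or is $(2\eps,1)$-good.
\end{itemize}
By Theorem~\ref{thm:good}, $V_A\setminus Y_A$ can be partitioned into $k$-cycles of orders $\ell_i$ with $i<j$. Similarly, $V_B\setminus Y_B$ can be partitioned into $k$-cycles of orders $\ell_i$ with $i>j$.

\medskip
\noindent\textbf{Step 3: The cycle through the bridges.}
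By (G2), at least $(\alpha-2\eps)m_X$ vertices $v\in Y_X$ satisfy $c(v,Y_X)\le2\eps m_X$. Choose $k+2$ of them in turn, so that each conflicts with no earlier one and with no vertex of $W_X$. There are at least $\alpha m_X/2$ choices at each step, and the result is always a round. So the two ends of the bridges that make up $W_X$ are $(\alpha/2)^{k+2}$-extendable in $D[Y_X]$.

By Lemma~\ref{lem:ham}(b), $D[Y_A]$ has a spanning $k$-path $Q_A$ that begins with the last $k$ vertices of $P_{BA}$ and ends with the first $k$ vertices of $P_{AB}$. Likewise, $D[Y_B]$ has a spanning $k$-path $Q_B$ from the last $k$ vertices of $P_{AB}$ to the first $k$ vertices of $P_{BA}$. Glue $Q_A,P_{AB},Q_B,P_{BA}$ cyclically along these ends. The result is a $k$-cycle on $Y_A\cup Y_B\cup I$, and its order is $m_A+m_B+|I|=\ell_j$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:completion}

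\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Choose $1/\ell_0\ll\eps\ll\gamma\ll1/k$, and let $D$ and $\ell_1,\dots,\ell_p$ be as in the statement. If $D$ is $\gamma$-extremal, apply Theorem~\ref{thm:ext}. Otherwise $D$ satisfies (G1). It is also $\eps$-dense, since $c(v,V)\le2n-\tau_k(n)\le2\alpha n+3$ for every $v$. So $D$ is $(\eps,\gamma)$-good, and Theorem~\ref{thm:good} gives the required $k$-cycles.

Taking $p=1$ proves Conjecture~\ref{conj} for $k\ge2$. As noted in \cite{DHLMPT}, the case $k=1$ follows from \cite{GH}.
\end{proof}

\section{Remarks}\label{sec:remarks}

By the construction in \cite{DHLMPT}, the degree bound in Theorem~\ref{thm:main} is best possible for $p=1$. We do not claim that it is best possible for each individual list of lengths.

Some lower bound on the lengths is necessary. Let $k+1$ divide $n$, let $n/(k+1)+1$ vertices induce a tournament, and join all other pairs in both directions. Since $C_{k+1}^k$ is a complete digraph, there is no $C_{k+1}^k$-factor. Yet the minimum total degree is $2n-2-n/(k+1)$, which exceeds $\tau_k(n)$ for $k\ge2$ and large $n$. Our value of $\ell_0(k)$ comes from the regularity lemma, and this leaves a wide gap.

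\begin{question}
For $k\ge2$, what is the least $\ell_0$ for which the conclusion of Theorem~\ref{thm:main} holds for all sufficiently large $n$?
\end{question}

Finally, Theorem~\ref{thm:main} shows that $\delta^0(D)\ge\frac{k+2}{k+3}n$ forces the $k$th power of a Hamilton cycle when $n$ is large. The expected semi-degree threshold is $\frac{k}{k+1}n$ \cite{DHLMPT,Treglown}. Our argument does not reach this value, since a digraph with that semi-degree need not contain any tile.

\begin{thebibliography}{99}

\bibitem{BH} B.~Bollob\'as and R.~H\"aggkvist, Powers of Hamilton cycles in tournaments, \emph{J. Combin. Theory Ser. B} 50 (1990), 309--318.

\bibitem{BKO} P.~Buys, R.~J. Kang and K.~Ozeki, Reconfiguration of independent transversals, arXiv:2407.04367.

\bibitem{CDMT} A.~Czygrinow, L.~DeBiasio, T.~Molla and A.~Treglown, Tiling directed graphs with tournaments, \emph{Forum Math. Sigma} 6 (2018), e2.

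\bibitem{DHLMPT} L.~DeBiasio, J.~Han, A.~Lo, T.~Molla, S.~Piga and A.~Treglown, Powers of Hamilton cycles in oriented and directed graphs, \emph{Combin. Probab. Comput.} 35 (2026), 101--133; arXiv:2412.18336.

\bibitem{Dirac} G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{DMS} N.~Dragani\'c, D.~Munh\'a Correia and B.~Sudakov, Tight bound for powers of Hamilton cycles in tournaments, arXiv:2103.10414.

\bibitem{Erdos} P.~Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{GH} A.~Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998), 43--60.

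\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.

\bibitem{Lo} A.~Lo, From finding a spanning subgraph $H$ to an $H$-factor, arXiv:2509.18832.

\bibitem{Newman} M.~H.~A. Newman, On theories with a combinatorial definition of ``equivalence'', \emph{Ann. of Math.} 43 (1942), 223--243.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Treglown} A.~Treglown, A note on some embedding problems for oriented graphs, \emph{J. Graph Theory} 69 (2012), 330--336.

\bibitem{WWY} Z.~Wang, S.~Wei and J.~Yan, The exact total degree threshold for the square of a Hamilton cycle in digraphs, arXiv:2607.13831.

\end{thebibliography}

\end{document}
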